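\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,booktabs,hyperref}
\usepackage[capitalise]{cleveref}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\title{Beyond the determinant: plasma damping, two-loop running and the parameters behind the PTA signal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best nucleation rates used to interpret the nanohertz gravitational-wave signal in the classically conformal Abelian Higgs model include the fluctuation determinants. They still neglect damping by the plasma and run the couplings at one loop. We go beyond both approximations. Treating the dark photons kinetically, without a high-temperature expansion and for an arbitrary collision term, we prove that damping lowers the squared growth rate of the critical bubble by less than $0.31\,m^2$, where $m$ is the thermal scalar mass. Together with a virial bound, this fixes the dynamical prefactor to within $4\%$ at the best-fit points, at leading order in the gauge coupling. Two-loop running is included exactly by relabelling existing rate tables. It raises the nucleation exponent by about two units, twice the error of the recent determinant calibration and over ten times the matching-scale band. We estimate that it increases the preferred coupling by $0.4$--$0.5\%$. We also show that the preferred input scale does not depend on the nucleation rate: prescriptions whose best fits were reported to differ by $18\%$ give the same spectra at the same scale, up to per-mille corrections.
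\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

The background seen by pulsar timing arrays (PTAs) \cite{PTA} may have been produced by a supercooled phase transition in a dark sector. The classically conformal Abelian Higgs model fits it with two parameters, a gauge coupling $g$ and an input scale $\mu_0$ \cite{Madge,PS,Tasillo}. How well the fit measures these parameters depends in part on how well the bubble nucleation rate is known.

This rate has recently been computed at NLO, with the fluctuation determinants evaluated as in Ref.~\cite{Kierkla25}. Puchades-Ib\'a\~nez and Schwaller \cite{PS} calibrated a gradient expansion that reproduces the determinant exponent to $0.8\%$ on average, or about one unit. Relative to the one-parameter approximation (OPA) of Ref.~\cite{Levi}, they found shifts of $9$--$13\%$ in the preferred $g$ and, for NANOGrav, of $18\%$ in $\mu_0$. Tasillo \cite{Tasillo} reproduced their action, used the determinants throughout a PTA fit, and obtained a matching-scale band of $0.12$ in the exponent. A determinant-level study for LISA is given in Ref.~\cite{Kierkla26}.

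Two effects lie outside these error estimates. The first is the response of the plasma. The dynamical prefactor is taken from the static bounce, and Refs.~\cite{Tasillo,Kierkla26} explicitly use its undamped value. This needs justification, since the barrier is made by the plasma itself, and electroweak bubbles with a radiative barrier are overdamped \cite{MR}. Hirvonen \cite{Hirvonen} showed that light, collisionless particles change the rate only through the growth rate of the critical bubble. In that limit, however, bosonic damping is infrared dominated, whereas here the gauge bosons have masses of order $T$. The second effect is the running of the quartic coupling over about eight $e$-folds of scale, which is performed at one loop.

We bound the first effect, compute the second, and follow both into the PTA inference. The calculation is analytic, and all numerical inputs are taken from Refs.~\cite{PS,Tasillo}. \Cref{sec:model} fixes the model and the power counting. \Cref{sec:damping} derives the bounds on the dynamical prefactor, and \cref{sec:running} adds the two-loop running. The consequences for $g$ and $\mu_0$ are discussed in \cref{sec:pheno}, before we conclude in \cref{sec:conclusions}. The appendices give the flux over the saddle point, some elementary inequalities, and the percolation relations used in our estimates.

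\section{The conformal dark sector and its critical bubble}
\label{sec:model}

We consider a $U(1)$ gauge field and a scalar $\Phi$ of unit charge, with tree-level potential $\lambda|\Phi|^4$. As in Ref.~\cite{PS}, the $\overline{\rm MS}$ couplings satisfy $\lambda(\mu_0)=0$ and $g(\mu_0)=g$. In a background $\Phi=\phi/\sqrt2$ the dark photon has mass $M=g\phi$, and the one-loop potential is \cite{CW,DJ}
\begin{equation}
V=V_{\rm CW}+3T\int_{\mathbf p}\ln\frac{1-e^{-E/T}}{1-e^{-|\mathbf p|/T}},
\qquad
V_{\rm CW}=\frac{3M^4}{64\pi^2}\left(\ln\frac{M^2}{\mu_0^2}-\frac56\right),
\label{eq:V}
\end{equation}
where $E=\sqrt{\mathbf p^2+M^2}$ and $\int_{\mathbf p}=\int\dd^3p/(2\pi)^3$. The vacuum energy and the broken-phase masses are
\begin{equation}
\Delta V=\frac{3e^{2/3}}{128\pi^2}\,\mu_0^4,
\qquad m_{A'}=e^{1/6}\mu_0,
\qquad m_h^2=\frac{3g^2}{8\pi^2}\,m_{A'}^2 .
\label{eq:vacuum}
\end{equation}
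Written as a sum over Matsubara frequencies $\omega_n=2\pi nT$, the potential is exactly
\begin{align}
V&=\frac12m^2\phi^2-\frac{TM^3}{4\pi}-\frac{3\ell M^4}{32\pi^2}+R,
\label{eq:Vmats}\\
R&=-\frac{T}{2\pi}\sum_{n\ge1}\left[(\omega_n^2+M^2)^{3/2}-\omega_n^3-\frac32\omega_nM^2-\frac{3M^4}{8\omega_n}\right],
\label{eq:R}
\end{align}
with
\begin{equation}
m^2=\frac{g^2T^2}{4},\qquad
L=\ln\frac{\mu_0}{2\pi T},\qquad
\ell=L+\gamma_E-\ln2-\frac13\simeq L-0.449 .
\end{equation}

We count powers of $g$ at fixed $L$. The critical bubble $\phi_b$, which solves $\nabla^2\phi_b=V'(\phi_b)$, then has radius of order $1/m$, and $M\sim T$ in its core. Its Hessian
\begin{equation}
\cH=-\nabla^2+V''(\phi_b)
\end{equation}
has exactly one negative eigenvalue $-\omega_-^2$ \cite{Coleman}, whose eigenfunction we call $\chi$. We write the NLO determinant rate as
\begin{equation}
\Gamma_{\det}=\frac{\omega_-}{2\pi}\,A_{\rm stat}\equiv T^4e^{-\cE_{\det}(T;\,g,\mu_0)},
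\label{eq:Gdet}
\end{equation}
where $A_{\rm stat}$ is the full equilibrium factor, including the exponential, and $\omega_-/2\pi$ is the undamped prefactor.

\section{Nucleation in a responding plasma}
\label{sec:damping}

\subsection{Kinetic description}

The wavelength of a thermal dark photon is shorter than the bubble radius by a factor $g$. At leading order the three polarisations are therefore particles of energy $E$ moving in the classical field, and their distribution $f$ obeys \cite{MP}
\begin{align}
\ddot\phi-\nabla^2\phi+V_{\rm CW}'(\phi)+3\int_{\mathbf p}\frac{\partial E}{\partial\phi}\,f&=0,
\label{eq:field}\\
\dot f+\cD f&=-C[f],
\qquad
\cD=\frac{\mathbf p}{E}\cdot\nabla-\nabla E\cdot\partial_{\mathbf p}.
\label{eq:boltz}
\end{align}
For the Bose distribution $f=n(E)$, \cref{eq:field} contains the full force $V'(\phi)$. Charge conjugation prevents radial perturbations from mixing with the Goldstone mode or with a mean gauge field.

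Gradient and loop corrections to these equations are of relative order $g^2$ in the core. The particle picture fails in the far tail, where $M\lesssim gT$. The growing mode decays faster than $\phi_b$, so by power counting this region holds at most a fraction $g^2$ of its norm, up to logarithms. We take \cref{eq:field,eq:boltz} as our starting point, and the inequalities below are exact for them.

We perturb the critical bubble by writing
\begin{equation}
\phi=\phi_b+h,\qquad f=n(E)-n'(E)\,\psi ,
\end{equation}
with $E$ evaluated on the instantaneous field. The natural norm of the plasma perturbation is $\|\psi\|^2=3\int\dd^3x\int_{\mathbf p}(-n')|\psi|^2$. Let $W$ map $h$ to $(\partial E/\partial\phi)h=(gM/E)h$, and let $W^\dagger$ be its adjoint. The linearised equations are
\begin{equation}
\ddot h+\cH h+W^\dagger\psi=0,
\qquad
\dot\psi+(\cD+\cC)\psi=W\dot h .
\label{eq:linear}
\end{equation}
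The streaming operator $\cD$ is anti-self-adjoint, because its flow preserves both $E$ and the phase-space volume. Of the linearised collision operator $\cC$ we require only the consequences of detailed balance and time reversal: it is self-adjoint, non-negative, and commutes with $\mathbf p\to-\mathbf p$. Its strength is arbitrary. Other species can be included as further components of $\psi$ with $W=0$.

Once the noise required by the fluctuation--dissipation relation is added, \cref{eq:linear} has the form treated by Langer \cite{Langer}. In the saddle-point approximation, and for a thermal metastable phase, the rate is then
\begin{equation}
\Gamma=\frac{\kappa}{2\pi}\,A_{\rm stat}=\tau\,\Gamma_{\det},
\qquad
\tau\equiv\frac{\kappa}{\omega_-},
\label{eq:tau}
\end{equation}
where $\kappa$ is the growth rate of the unstable solution of \cref{eq:linear}. This was derived for light, collisionless particles in Ref.~\cite{Hirvonen}. \Cref{app:flux} gives Langer's argument for the present case.

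\subsection{The growth rate}

For a solution proportional to $e^{st}$ with $s>0$, eliminating $\psi$ gives
\begin{equation}
\left[s^2+\cH+\Sigma(s)\right]h=0,
\qquad
\Sigma(s)=s\,W^\dagger(s+\cD+\cC)^{-1}W .
\label{eq:Sigma}
\end{equation}
Momentum reversal changes the sign of $\cD$ and leaves $\cC$ and $W$ unchanged, so $\Sigma(s)$ is self-adjoint. It is non-local, but it has a local bound. Setting $u=(s+\cD+\cC)^{-1}Wh$, we have
\begin{equation}
\operatorname{Re}\langle Wh,u\rangle=s\|u\|^2+\langle u,\cC u\rangle\ge s\|u\|^2 .
\end{equation}
The Cauchy--Schwarz inequality then gives $\|u\|\le\|Wh\|/s$. Since $\langle h,\Sigma h\rangle=s\operatorname{Re}\langle Wh,u\rangle$, it follows that
\begin{equation}
0\le\Sigma(s)\le W^\dagger W=\Sigma_\infty,
\qquad
\Sigma_\infty=3g^2M^2\int_{\mathbf p}\frac{-n'(E)}{E^2}.
\label{eq:frozen}
\end{equation}
The upper limit describes a plasma whose occupation numbers have no time to adjust. It is the analogue of the frozen-solvent limit of reaction-rate theory \cite{GH,ZH}, from which we borrow this idea.

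Let $\Sigma_{\max}$ be the maximum of $\Sigma_\infty$ over the bubble, and suppose that $\omega_-^2>\Sigma_{\max}$, as we verify below. The function
\begin{equation}
F(s)=s^2+\inf\operatorname{spec}\left[\cH+\Sigma(s)\right]
\end{equation}
is continuous for $s>0$. By \cref{eq:frozen} it lies between $s^2-\omega_-^2$ and $s^2-\omega_-^2+\Sigma_{\max}$. It therefore has a zero $s=\kappa$ with
\begin{equation}
\omega_-^2-\Sigma_{\max}\le\kappa^2\le\omega_-^2 .
\label{eq:enclosure}
\end{equation}
Because $\cH+\Sigma\ge\cH$, the negative spectrum of $\cH+\Sigma$ consists of at most one eigenvalue. The zero of $F$ thus gives a normalisable growing solution.

There is no other growing mode, real or complex. The quadratic free energy satisfies
\begin{equation}
\mathcal F=\frac12\left(\langle h,\cH h\rangle+\|\dot h\|^2+\|\psi\|^2\right),
\qquad
\dot{\mathcal F}=-\langle\psi,\cC\psi\rangle\le0 .
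\label{eq:free}
\end{equation}
Any combination of growing modes vanishes as $t\to-\infty$, and so has $\mathcal F\le0$. If there were two independent modes, some non-zero combination would have $h\perp\chi$ at $t=0$. All three terms of $\mathcal F$ would then be non-negative, forcing $\dot h=\psi=0$ and $\cH h=0$. Such a solution is static, which is a contradiction.

\subsection{A universal bound on the damping}

At small mass $\Sigma_\infty\simeq3g^2TM/8\pi$, which shows the infrared dominance noted in Ref.~\cite{Hirvonen}. At large mass it is Boltzmann suppressed. Setting $y=M/T$ and $E=Mv$ in \cref{eq:frozen} gives
\begin{equation}
\Sigma_\infty=\frac{6m^2}{\pi^2}\int_1^\infty\dd v\,\frac{\sqrt{v^2-1}}{v^4}\;j(yv),
\qquad
j(\epsilon)=\frac{\epsilon^3}{2\cosh\epsilon-2}.
\end{equation}
The weight multiplying $j$ integrates to $1/3$, and \cref{app:ineq} shows that $j\le1/0.654$. Hence $\Sigma_\infty<0.31\,m^2$ for every value of the field, and
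\begin{equation}
\boxed{\;\omega_-^2-0.31\,m^2<\kappa^2\le\omega_-^2\;}
\label{eq:main}
\end{equation}
independently of the bubble profile and of the collision term. It is essential to keep the full mass dependence. Already at $M=2T$ the high-temperature expression gives $0.95\,m^2$, three times the bound.

The argument extends directly to any set of bosons with masses $g_i\phi$, with $m^2=\sum_ig_i^2T^2/12$. For fermions the denominator of $j$ is larger and the thermal mass squared is halved, so their part of $m^2$ enters with a coefficient below $0.62$.

\subsection{A lower bound on the negative eigenvalue}

To turn \cref{eq:main} into a bound on $\tau$, we use $\phi_b$ as a trial function for $\cH$. The bounce equation and Derrick's scaling identity \cite{Derrick} give
\begin{equation}
\int(\nabla\phi_b)^2=-\int\phi_bV'=-6\int V .
\end{equation}
Therefore, for any constant $c$,
\begin{equation}
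\omega_-^2\int\phi_b^2\;\ge\;\int\left[\phi_bV'-\phi_b^2V''+c\,(6V-\phi_bV')\right],
\label{eq:virial}
\end{equation}
since the term proportional to $c$ integrates to zero. With $z=M/2\pi T$, the potential in \cref{eq:Vmats} satisfies
\begin{equation}
\frac{\phi V'-\phi^2V''}{m^2\phi^2}=6z+12\left[\ell-\nu(z)\right]z^2,
\qquad
\frac{6V-\phi V'}{m^2\phi^2}\ge2-6z-3\ell z^2 ,
\label{eq:pointwise}
\end{equation}
where $\nu(z)=\sum_{n\ge1}[1/n-1/\sqrt{n^2+z^2}]$. The contribution of $R$ to both relations is derived in \cref{app:ineq}.

We assume that $M\le2\pi T$ at the centre of the bubble. This is the domain of convergence of the high-temperature series, so it is already presupposed by the dimensionally reduced calculations \cite{PS,Tasillo,Kierkla26}. In this domain $\nu<0.39$. For $c\ge0$, the integrand of \cref{eq:virial} is then at least $m^2\phi_b^2$ times
\begin{equation}
2c-6(c-1)z+\left[(12-3c)\ell-4.68\right]z^2 .
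\end{equation}
Choosing $c=1$ and $c=5/2$, and minimising over $z$, we find
\begin{equation}
\frac{\omega_-^2}{m^2}\ge2\quad(\ell\ge0.52),
\qquad\qquad
\frac{\omega_-^2}{m^2}\ge5-\frac{4.5}{\ell-1.04}\quad(\ell>1.04).
\label{eq:omega}
\end{equation}
The first inequality confirms that $\omega_-^2>\Sigma_{\max}$. Combining \cref{eq:main,eq:omega} gives
\begin{equation}
\begin{aligned}
0.91&<\tau\le1&&\text{for }T\le0.06\,\mu_0,\\
0.96&<\tau\le1&&\text{for }\ell\ge7 .
\end{aligned}
\label{eq:taubounds}
\end{equation}
The first range includes all determinant benchmarks of Ref.~\cite{PS} with $g\le0.7$, and the second includes both PTA best fits. A numerical value of $\omega_-$ can also be inserted directly into \cref{eq:main}. The value $\omega_-/2\pi\simeq0.1\,T$ reported in Ref.~\cite{Tasillo} gives $\tau\gtrsim0.98$ at $g=0.475$.

\section{Two-loop running and the improved rate}
\label{sec:running}

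The NLO terms retained in $\cE_{\det}$ are of relative order $g^2$. In the conformal model the quartic coupling is generated entirely by running, $\lambda\sim-g^4L$. The two-loop term $g^6L$ is therefore also of relative order $g^2$, and belongs in an NLO calculation. Varying the matching scale does not reveal its absence, because the one-loop running cancels against the one-loop matching on its own.

With $a=g^2/16\pi^2$, the $\overline{\rm MS}$ equations are \cite{AFS,Ihrig}
\begin{align}
\frac{\dd\ln a}{\dd\ln\mu}&=\frac23a+8a^2,\\
\frac{\dd\lambda}{\dd\ln\mu}&=\frac{6g^4-12g^2\lambda+20\lambda^2}{16\pi^2}
+\frac{-\frac{208}{3}g^6+\frac{316}{3}g^4\lambda+112g^2\lambda^2-240\lambda^3}{(16\pi^2)^2}.
\end{align}
We evaluate the couplings at the matching scale $\mu=2\pi T$. The ratio $x=-\lambda/g^2$ then obeys
\begin{equation}
\frac{\dd x}{\dd L}=aP(x)-a^2Q(x),
\qquad
\begin{aligned}
P&=6+\tfrac{38}{3}x+20x^2,\\
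Q&=\tfrac{208}{3}+\tfrac{292}{3}x-112x^2-240x^3 .
\end{aligned}
\end{equation}

No new bounce or determinant is needed. Since the model has no mass parameter, the exponent depends on $T$ only through $(a,x)$. Moreover, every point $(a,x)$ lies on a one-loop trajectory. Defining $\sigma=\int_0^x\dd x'/P(x')$ and integrating the one-loop equations, we find that this trajectory starts from $a_1=g_1^2/16\pi^2$ and reaches the point after a logarithmic interval $L_1$, where
\begin{equation}
a_1=a\,e^{2\sigma/3},
\qquad
L_1=\frac32\left(\frac1a-\frac1{a_1}\right).
\end{equation}
Along the two-loop flow $\dd\sigma/\dd L=a-a^2Q/P$. The labels $a_1$ and $\Delta\equiv L-L_1$ therefore evolve as
\begin{equation}
\frac{\dd\ln a_1}{\dd L}=-a^2\left(8+\frac{2Q}{3P}\right),
\qquad
\frac{\dd\Delta}{\dd L}=a\left[\frac QP\,e^{-2\sigma/3}-12\left(1-e^{-2\sigma/3}\right)\right],
\label{eq:labels}
\end{equation}
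starting from $g_1=g$ and $\Delta=0$ at $L=0$. The rate including both new effects is
\begin{equation}
\boxed{\;\Gamma(T;g,\mu_0)=\tau\,T^4\exp\left[-\cE_{\det}\!\left(Te^{\Delta};\,g_1,\mu_0\right)\right]\;}
\label{eq:improved}
\end{equation}
with $\cE_{\det}$ read from the existing tables computed with one-loop running.

\Cref{eq:labels} is easily bounded near the PTA best fits, where $a_0\equiv a(\mu_0)<1.5\times10^{-3}$ and $a_0L\le0.012$. There $\sigma\le0.012$, so both $a/a_0$ and $e^{-2\sigma/3}$ lie between $0.99$ and $1$. \Cref{app:ineq} shows that $10.6\le Q/P\le11.6$ in this range. It follows that
\begin{equation}
\Delta=(11.0\pm0.7)\,a_0L,
\qquad
\left|\ln\frac{g_1}{g}\right|<1.5\times10^{-4}.
\label{eq:Delta}
\end{equation}
Neglecting the small change in the coupling, the exponent increases to first order by
\begin{equation}
\delta\cE=\Delta\,\frac{\partial\cE_{\det}}{\partial\ln T}=\Delta\,(b+4),
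\qquad
b\equiv-\frac{\dd\ln\Gamma}{\dd\ln T}.
\label{eq:dE}
\end{equation}
The two-loop matching of the quartic coupling \cite{Bernardo} adds a term of order $g^6$ without the factor $L$. It is suppressed by $1/L$ relative to \cref{eq:dE}, and we do not include it.

\section{Phenomenology}
\label{sec:pheno}

We now apply these results to the NANOGrav 15-year (NG15) and IPTA DR2 best fits of Ref.~\cite{PS}. We denote by $B$ the inverse duration $\beta/H$ that is extracted there from the mean bubble separation.

\begin{table}[t]
\centering
\begin{tabular}{lcc}
\toprule
& NG15 & IPTA DR2\\
\midrule
$g$ & $0.475$ & $0.480$\\
$\mu_0$ [GeV] & $1.00$ & $0.302$\\
$T_p$ [keV] & $39$ & $24.6$\\
$B$ & $13.15$ & $15.56$\\
\midrule
$L$ & $8.31$ & $7.58$\\
$\omega_-^2/m^2$ & $>4.3$ & $>4.2$\\
Damping, $-\ln\tau$ & $<0.04$ & $<0.04$\\
$\Delta$ & $0.131\pm0.009$ & $0.122\pm0.008$\\
Two-loop running, $\delta\cE$ & $\simeq2.1$ & $\simeq2.3$\\
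\bottomrule
\end{tabular}
\caption{Corrections to the nucleation exponent at the percolation temperature $T_p$. The upper block is taken from Ref.~\cite{PS}. The lower block follows from \cref{eq:main,eq:omega,eq:Delta,eq:dE}, with the estimate $b\simeq B-1$ used only in the last line.}
\label{tab:results}
\end{table}

\paragraph{Size of the corrections.}
The results are collected in \cref{tab:results}. Damping changes the exponent by less than $0.04$, a third of the matching-scale band of Ref.~\cite{Tasillo}. The undamped prefactor is therefore accurate enough for present analyses.

One-loop running is less accurate. We estimate the slope in \cref{eq:dE} from $b\simeq B-1$, which holds for exponential nucleation during vacuum domination (\cref{app:dS}). An error of one unit in $b$ changes $\delta\cE$ by only $0.13$. For NG15 the shift $\delta\cE\simeq2.1$ amounts to $1.5\%$ of the exponent $\cE\simeq136$. This is twice the calibration error of Ref.~\cite{PS} and more than ten times the matching-scale band. At fixed parameters it delays percolation by $\delta\ln T_p\simeq-\delta\cE/b$, a decrease of about $15\%$. The corresponding calibration error in $T_p$ is at most $2.5\%$ \cite{PS}.

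\paragraph{The gauge coupling.}
At large $L$ the quartic term dominates the bounce, and rescaling the field and radius gives $\cE\propto m/(|\lambda|T)\propto1/(g^3L)$. Two-loop running multiplies this by $1+\Delta/L$. The entire nucleation history is then restored by
\begin{equation}
\frac{\delta g}{g}\simeq\frac{\Delta}{3L}\simeq0.5\% .
\end{equation}
The determinant benchmarks of Ref.~\cite{PS} test this scaling. They give $\cE\propto L^{-1.0}g^{-3.7}$ near the NG15 best fit (\cref{app:dS}), which would imply $0.4\%$. We therefore estimate that the preferred couplings move to $g\simeq0.477$ for NG15 and $0.482$ for IPTA DR2. The same estimate puts the effect of damping on $g$ at or below $10^{-4}$. Both shifts are well inside the present statistical range, $g=0.43$--$0.50$ \cite{Tasillo}.

\paragraph{The input scale.}
At strong supercooling the transition strength $\alpha$ is very large and the efficiency factors saturate. The spectrum then depends on the transition only through $B$ and the reheating temperature $T_{\rm rh}$ \cite{Tasillo,Caprini}. The templates of Ref.~\cite{PS} take the form
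\begin{equation}
\Omega_{\rm GW}(f)=\frac{g_{*\rho}}{g_{*s}^{4/3}}\,
\mathcal G\!\left(\frac{f\,g_{*s}^{1/3}}{T_{\rm rh}\,g_{*\rho}^{1/2}},\,B\right),
\qquad
g_{*\rho}T_{\rm rh}^4=\frac{30\,\Delta V}{\pi^2}\left(1+\frac1\alpha\right),
\label{eq:template}
\end{equation}
where $\mathcal G$ is a fixed function and the degrees of freedom are evaluated at $T_{\rm rh}$. This form can be checked against that work. At $g=0.45$ its OPA and NLO gradient amplitudes differ by a factor $6.9$, which is just the squared ratio $(10.6/4.03)^2$ of the two values of $B$.

By \cref{eq:vacuum}, $\Delta V$ and $m_{A'}$ depend only on $\mu_0$. The term $1/\alpha$ is below $10^{-6}$ in the preferred regions \cite{Tasillo}. At fixed $\mu_0$ and $B$, the coupling and the nucleation prescription therefore enter \cref{eq:template} only through the dark-Higgs contribution to $g_{*\rho}$ and $g_{*s}$. With $y_h=m_h/T_{\rm rh}$, \cref{app:ineq} gives
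\begin{equation}
\left|\frac{\partial g_{*\rho}}{\partial\ln g}\right|\le\frac{5y_h^2}{2\pi^2},
\qquad
\left|\frac{\partial g_{*s}}{\partial\ln g}\right|\le\frac{15y_h^2}{4\pi^2}.
\label{eq:gstar}
\end{equation}
Between the NLO and OPA couplings we have $|\delta\ln g|\le0.12$, $y_h\lesssim0.8$ and $g_*\gtrsim15$. The degrees of freedom thus change by less than about $2\times10^{-3}$ in relative terms.

Consider now two nucleation prescriptions that, at each $\mu_0$, cover the relevant interval of $B$ as $g$ is varied. Up to this correction they generate the same set of spectra at each $\mu_0$. Their likelihoods, maximised over $g$, are therefore the same function of $\mu_0$, for any data set. The marginal posteriors can differ only through the Jacobian $\partial g/\partial B$ of the prior.

This applies to the comparison in Ref.~\cite{PS}. At $\mu_0=1$~GeV, OPA gives $B=10.6$ for $g=0.5$ and $B=26.8$ for $g=0.6$. By continuity, an intermediate coupling has $B=13.15$ and reproduces the NLO best-fit spectrum for NG15 at the same $\mu_0$. The reported move to $1.18$~GeV is consequently not a theoretical uncertainty of the nucleation rate. It equals two steps of the scan grid and changes the maximum log-likelihood by only $0.012$. We attribute it to the discrete sampling of a nearly flat direction. The shift in $g$ found in Ref.~\cite{PS} is genuine, since it is what keeps $B$ fixed.

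\section{Conclusions}
\label{sec:conclusions}

We have extended the NLO determinant rate of the conformal Abelian Higgs model in two ways, summarised in \cref{eq:improved}. Plasma damping is bounded for every collision term and changes the rate by less than $4\%$ at the PTA best fits. Two-loop running lowers the rate at fixed temperature by a factor of eight to ten. It exceeds the quoted uncertainties of the determinant calculations and can be added to existing scans by relabelling their tables.

For the inverse problem, changes in the nucleation rate are absorbed by the gauge coupling. The scale $\mu_0$, and with it the dark-photon mass, is protected as long as the efficiency factors are saturated.

The damping bounds are exact for the leading-order kinetic equations, with $M\le2\pi T$ assumed for the analytic bound on $\omega_-$. Their translation into a rate uses the saddle-point approximation and a thermal metastable phase, as does the determinant calculation. Dynamical effects beyond this approximation \cite{Gould} are not covered. The shifts in $T_p$ and $g$ are first-order estimates, and we have not repeated the likelihood analysis. The larger uncertainty from the gravitational-wave source \cite{PS,Tasillo} is unaffected by our results.

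\appendix

\section{Flux over the saddle point}
\label{app:flux}

We follow Langer \cite{Langer}, regularising the system to finitely many modes. For $Z=(h,\dot h,\psi)$, the free energy in \cref{eq:free} is $\frac12Z\cdot\mathsf FZ$ with $\mathsf F=\operatorname{diag}(\cH,1,1)$. \Cref{eq:linear} with noise becomes
\begin{equation}
\dot Z=-(\mathsf A+\mathsf C)\mathsf FZ+\xi,
\qquad
\mathsf A=\begin{pmatrix}0&-1&0\\1&0&W^\dagger\\0&-W&\cD\end{pmatrix},
\qquad
\mathsf C=\operatorname{diag}(0,0,\cC),
\end{equation}
where $\mathsf A$ is antisymmetric and $\xi$ is white noise of covariance $2T\mathsf C$. The probability current is $J=-(\mathsf A+\mathsf C)(\mathsf FZ+T\nabla)\rho$.

Let $\bar Z$ be the growing mode, and set $U=\mathsf F\bar Z$ and $u=U\cdot Z$. Then $(\mathsf A+\mathsf C)U=-\kappa\bar Z$, so that
\begin{equation}
\gamma\equiv\frac{U\cdot\mathsf CU}{\kappa}=-\bar Z\cdot\mathsf F\bar Z\ge0 .
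\end{equation}
The ansatz $\rho=\zeta(u)\rho_{\rm eq}$ is stationary if $T\gamma\,\zeta''=-u\zeta'$. Requiring $\zeta$ to fall from one on the metastable side to zero on the other makes $-\zeta'$ a normalised Gaussian of variance $T\gamma$. The flux through $u=0$ is
\begin{equation}
\frac{T\kappa\gamma}{\sqrt{2\pi T\gamma}}\int\dd Z\,\delta(u)\,\rho_{\rm eq},
\qquad
\int\dd Z\,\delta(u)\,e^{-Z\cdot\mathsf FZ/2T}
=\frac{|\det(\mathsf F/2\pi T)|^{-1/2}}{\sqrt{2\pi T\gamma}} ,
\end{equation}
with the translational zero modes replaced by collective coordinates. The dependence on $\gamma$ cancels, so the result also holds in the limit $\cC\to0$. What remains is $\kappa/2\pi$ times the equilibrium weight of the saddle. Integrating over the plasma at fixed $\phi$ returns the equilibrium distribution of $\phi$, so this weight is $A_{\rm stat}$, and \cref{eq:tau} follows.

\section{Elementary inequalities}
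\label{app:ineq}

\paragraph{Damping function.}
Truncating the series of $\cosh\epsilon$ gives
\begin{equation}
\frac1{j(\epsilon)}\ge k(\epsilon)\equiv\frac1\epsilon+\frac{\epsilon}{12}+\frac{\epsilon^3}{360}+\frac{\epsilon^5}{20160}.
\end{equation}
For $\epsilon\le2$ the first two terms alone give at least $2/3$. The function $k$ is convex, with $k(2.6)>0.6559$ and $0<k'(2.6)<0.0031$. Its tangent at $2.6$ therefore shows that $k>0.654$ for $\epsilon\ge2$. Finally, $2/(0.654\,\pi^2)<0.31$.

\paragraph{Non-zero Matsubara modes.}
Write $w=M^2$. Differentiating \cref{eq:R} twice gives $R_{ww}=3\nu(z)/16\pi^2$. The identity $\phi R'-\phi^2R''=-4w^2R_{ww}$ then yields the term $-12\nu z^2$ in \cref{eq:pointwise}.

Next, $6R-\phi R'=2(3R-wR_w)$. The bracket and its first derivative vanish at $w=0$, and its second derivative is $R_{ww}-wR_{www}$. This is non-negative because $R_{ww}$ is concave in $w$ and vanishes at the origin. Hence $6R-\phi R'\ge0$, which gives the inequality in \cref{eq:pointwise}.

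The function $\nu$ is increasing, and
\begin{equation}
\nu(1)\le\left(1-\frac1{\sqrt2}\right)+\left(\frac12-\frac1{\sqrt5}\right)+\sum_{n\ge3}\frac1{2n^3}<0.385 .
\end{equation}

\paragraph{Running.}
The mean of $P$ on $[0,0.08]$ is below $6.55$, so Jensen's inequality gives $\sigma(0.08)>0.0122$. Thus $\sigma\le0.012$ implies $x<0.08$. The polynomial $11.6P-Q$ has positive coefficients. The polynomial $Q-10.6P$ decreases for $x\ge0$ and exceeds $0.5$ at $x=0.08$. Therefore $10.6\le Q/P\le11.6$.

\paragraph{Degrees of freedom.}
The energy density $\rho_h$ and pressure $p_h$ of a boson of mass $m_h$ satisfy
\begin{equation}
-\frac{\partial\rho_h}{\partial\ln m_h}=\frac{m_h^2}{2\pi^2}\int_0^\infty\dd p\,E\,n(E),
\qquad
-\frac{\partial p_h}{\partial\ln m_h}=m_h^2\int_{\mathbf p}\frac{n(E)}{E}.
\end{equation}
Both integrands decrease with $E$, so both expressions are at most $m_h^2T^2/12$. The contributions to $g_{*\rho}$ and $g_{*s}$ are $30\rho_h/\pi^2T^4$ and $45(\rho_h+p_h)/2\pi^2T^4$. Since $m_h\propto g$, \cref{eq:gstar} follows.

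\section{Percolation during vacuum domination}
\label{app:dS}

For constant $H$ and $g_{*s}$, luminal walls and $\Gamma\propto e^{bHt}$, the false-vacuum fraction $e^{-I}$ and the bubble density $n_B$ are given by
\begin{align}
I&=\frac{4\pi\Gamma}{3H^4}\int_0^\infty\dd N\,e^{-bN}(1-e^{-N})^3
=\frac{8\pi\,\Gamma/H^4}{b(b+1)(b+2)(b+3)},
\label{eq:I}\\
n_B&=\frac{\Gamma}{H}\int_0^\infty\dd N\,e^{-(b+3)N}\exp\left(-Ie^{-bN}\right).
\end{align}
Ref.~\cite{PS} defines $B^3=8\pi n_B/(0.29\,H^3)$ at $I_p=-\ln0.71$. Expanding the last exponential gives
\begin{equation}
B^3=b(b+1)(b+2)\,\frac{I_p}{0.29}\sum_{k\ge0}\frac{(-I_p)^k}{k!}\,\frac{b+3}{(k+1)b+3}.
\end{equation}
For $b=12$ this gives $B=12.9$, so $b\simeq B-1$.

\Cref{eq:I} also determines the exponent at percolation, $\cE=4\ln(T_p/H)-\ln(\Gamma/H^4)$. For $\mu_0=1$~GeV we have $H=1.6\times10^{-20}$~GeV. The NG15 best fit then has $\cE\simeq136$, and $-\partial\ln\cE/\partial\ln L=L(b+4)/\cE\simeq1.0$. The determinant benchmarks of Ref.~\cite{PS} at $g=0.45$ and $0.50$ have $(T_p/\mu_0,B)=(3.33\times10^{-6},9.55)$ and $(2.28\times10^{-4},16.6)$. They give $(L,\cE)\simeq(10.8,127)$ and $(6.55,142)$, corresponding to $\cE L\propto g^{-3.7}$.

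\end{document}
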